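\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\tr}{\tilde r}
\newcommand{\ts}{\tilde s}
\DeclareMathOperator{\SL}{SL}

\title[Hyperelliptic threefolds with group $D_4$]
{A short proof of the classification of hyperelliptic threefolds with group $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catanese and Demleitner which
classifies the hyperelliptic threefolds with group $D_4$. The period lattice is
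read off from a chain of four lattices in $\CC$, of total index $4$.
\end{abstract}

\maketitle

\section*{Introduction}

Let a finite group $G$ act freely and holomorphically on a complex torus $T$,
with no element other than the identity acting as a translation. The quotient
$X=T/G$ is called a (Generalized) Hyperelliptic Manifold with group $G$.

In dimension three, Uchida and Yoshihara \cite{U-Y} proved that $G$ is either
Abelian or dihedral of order $8$, and Lange \cite{Lange} treated the Abelian
groups. For the dihedral group $D_4$, an example is the flat manifold of
Dekimpe, Ha\l enda and Szczepa\'nski \cite{DHS}, see also \cite{Johnson}. Such
quotients also appear among the Calabi--Yau threefolds of type A, studied by
Oguiso and Sakurai \cite{O-S} and, through their lattices, by Hashimoto and
Kanazawa \cite[Section 6]{H-K}. Catanese and Demleitner wrote down a
two-dimensional family in \cite{C-D1}, and showed in \cite{C-D2} that there are
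no other examples.

The purpose of this note is to give a simpler proof of their result, which
reads as follows.

\begin{thm}[Catanese--Demleitner]\label{main}
Suppose that
$$G:=D_4=\langle r,s \mid r^4=s^2=(rs)^2=1\rangle$$
acts freely and without translations on a complex torus $T$ of dimension $3$.
Then there are elliptic curves $E,E'$, distinct points $h,k\in E$ of order $2$,
and a point $h'\in E'$ of order $4$ such that, for a suitable choice of the
origin:

\smallskip
{\rm (I)} $T\cong (E\times E\times E')/\langle\om\rangle$, where
$\om:=(h+k,h+k,0)$ has order $2$; in particular $T$ is algebraic;

\smallskip
{\rm (II)} the action is induced by
$$r(z)=(z_2,\,-z_1,\,z_3+h'),\qquad s(z)=(z_1+h,\,-z_2+k,\,-z_3).$$

Conversely, all such data $E,E',h,k,h'$ define a free action of $G$ without
translations. They can always be brought to the normal form
$$E=\CC/(\ZZ+\ZZ\tau),\quad E'=\CC/(\ZZ+\ZZ\tau'),\quad
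h=\tfrac12,\quad k=\tfrac\tau2,\quad h'=\tfrac14,$$
with $\tau,\tau'$ in the upper half plane $\HHH$, and $(\tau,\tau')$ identifies
the Teichm\"uller space of these threefolds with $\HHH^2$.
\end{thm}

In the last assertion the markings are oriented, as they are for elliptic
curves. Without this convention one finds four copies of $\HHH^2$, which differ
only by a change of marking (Proposition \ref{teich}).

The proof in \cite{C-D2} first shows, for each of two candidate
representations, that $T$ is isogenous to a product of three elliptic curves.
It then excludes one representation, bounds in two steps the exponent of the
kernel of the isogeny, and finds the elements of this kernel by inspection. We
need neither the isogeny nor the bounds. Instead we attach to the lattice of
$T$ a chain of lattices in $\CC$,
$$2P\subsetneq L\subset D\subsetneq P.$$
The two strict inclusions come from the freeness of $s$ and of $rs$. Since
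$[P:2P]=4$, we must have $L=D$, and this determines the lattice of $T$.

This index count is the new step. The coordinates of Lemma \ref{coord} and the
conditions of Lemma \ref{free} come from \cite{C-D2}, where the conditions are
phrased in terms of the kernel of the isogeny; the use of $I+S$ below also
occurs there. The approach to Teichm\"uller space through invariant complex
structures is that of Catanese and Corvaja \cite{C-C}, applied to $D_4$ in
\cite{C-D1}. No result of these papers is assumed.

\section{Proof of the main theorem}

Write $T=\CC^3/\Lam$. Each $g\in G$ lifts to an affine map of $\CC^3$, whose
linear part $\rho(g)$ preserves $\Lam$. The representation $\rho$ is faithful
because there are no translations, and no lift of an element $g\neq1$ has a
fixed point.

\begin{lemma}\label{coord}
In suitable affine coordinates, $r$ and $s$ lift to
\begin{equation}\label{lifts}
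\tr(z)=(z_2,\,-z_1,\,z_3+c),\qquad \ts(z)=(z_1+a,\,-z_2+b,\,-z_3),
\end{equation}
for some $a,b,c\in\CC$.
\end{lemma}

\begin{proof}
As $G$ is not Abelian, the faithful representation $\rho$ is the sum of the
two-dimensional irreducible representation and of a character
$\chi\colon G\to\{\pm1\}$. So we may write, with $*$ standing for constants,
\begin{align*}
\tr(z)&=(z_2+*,\,-z_1+*,\,\chi(r)z_3+*),\\
\ts(z)&=(z_1+*,\,-z_2+*,\,\chi(s)z_3+*).
\end{align*}
If $\chi(r)=-1$, then $1$ is not an eigenvalue of $\rho(r)$, and $\tr$ has a
fixed point. Hence $\chi(r)=1$. If also $\chi(s)=1$, both lifts act on $z_3$ by
translations. Their commutator, a lift of $r^2$, is then
$z\mapsto(-z_1+*,-z_2+*,z_3)$, which has a fixed point. Hence $\chi(s)=-1$.
Now move the origin of the $(z_1,z_2)$-plane to the point fixed there by $\tr$,
and the origin of the $z_3$-line to the point fixed there by $\ts$.
\end{proof}

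Let $R,S$ be the linear parts of the maps \eqref{lifts}, and set $u:=a+b$. To a
lattice $\Lam\subset\CC^3$ we attach three subgroups of $\CC$:
$$P:=\{\la_1\mid\la\in\Lam\},\qquad D:=\{\la_1-\la_2\mid\la\in\Lam\},\qquad
Q:=\{\la_3\mid\la\in\Lam\}.$$

\begin{lemma}\label{free}
Let $a,b,c\in\CC$, and let $\Lam\subset\CC^3$ be any lattice stable under $R$
and $S$. The maps \eqref{lifts} induce a free action of $G$ on $\CC^3/\Lam$ if
and only if
\begin{itemize}
\item[(i)] $(0,0,4c)\in\Lam$ and $2c\notin Q$,
\item[(ii)] $(2a,0,0)\in\Lam$ and $a\notin P$,
\item[(iii)] $(u,-u,0)\in\Lam$ and $u\notin D$.
\end{itemize}
Such an action contains no translations.
\end{lemma}

\begin{proof}
For $g=\tr^2,\ \ts,\ \tr\ts$, the square $g^2$ is a translation, and the
vectors $w=g(z)-z$ fill a plane:
$$
\begin{array}{c|c|c|c}
g & g(z) & g^2(z)-z & \text{plane}\\ \hline
\tr^2 & (-z_1,\,-z_2,\,z_3+2c) & (0,0,4c) & w_3=2c\\
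\ts & (z_1+a,\,-z_2+b,\,-z_3) & (2a,0,0) & w_1=a\\
\tr\ts & (-z_2+b,\,-z_1-a,\,-z_3+c) & (u,-u,0) & w_1-w_2=u
\end{array}
$$
So the first halves of (i)--(iii) are the three relations of $G$. The second
halves say that the three planes miss $\Lam$, that is, that $r^2,s,rs$ have no
fixed point on the torus. This is equivalent to freeness, since a nontrivial
stabilizer contains an involution, and every involution is conjugate to $r^2$,
$s$ or $rs$. There are no translations because $R,S$ define a faithful
representation of $G$.
\end{proof}

\begin{prop}\label{chain}
In the setting of Lemma \ref{free}, assume {\rm (i)--(iii)} and set
$L:=\{x\in\CC\mid(x,0,0)\in\Lam\}$. Then $L$ and $Q$ are lattices in $\CC$, and
\begin{equation}\label{lattice}
\Lam=(L\times L\times Q)+\ZZ\,(u,-u,0).
\end{equation}
Moreover $a,b$ give distinct points of order $2$ of $\CC/L$, and $c$ gives a
point of order $4$ of $\CC/Q$.
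\end{prop}

\begin{proof}
We claim that
$$2P\subsetneq L\subset D\subsetneq P.$$
Indeed, for $\la\in\Lam$ we have $\la+S\la=(2\la_1,0,0)$, whence $2P\subset L$.
The inclusion $L\subset D$ is obvious. The first coordinate of $\la-R\la$ is
$\la_1-\la_2$, whence $D\subset P$. Finally, $2a\in L\setminus 2P$ by (ii), and
$u\in P\setminus D$ by (iii).

The group $P$ spans $\CC$ over $\RR$, and it is discrete because $L$ is. So $P$
and $L$ are lattices, and $[P:2P]=4$. Each strict inclusion has index at least
$2$, therefore
$$D=L,\qquad P/L=\{0,u\}\cong\ZZ/2.$$

Take $\la\in\Lam$. Subtracting $(u,-u,0)$ if necessary, we get $\la_1\in L$,
and then $\la_2\in L$ because $D=L$. As $\Lam$ contains $L\times0\times0$ and
its image $0\times L\times0$ under $R$, it follows that $(0,0,\la_3)\in\Lam$.
We have not changed $\la_3$, so $0\times0\times Q\subset\Lam$. This proves
\eqref{lattice}, and shows that $Q$, which spans $\CC$ over $\RR$, is discrete.

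In $\CC/L$ the point $u$ has order $2$, while $2a=0$ and $a\notin\{0,u\}$ by
(ii). Hence $a$ and $b=u-a$ are distinct and of order $2$. By (i), $4c\in Q$
and $2c\notin Q$.
\end{proof}

Assertions (I) and (II) follow: take $E:=\CC/L$, $E':=\CC/Q$, and let $h,k,h'$
be the classes of $a,b,c$. The class of $(u,-u,0)$ is then $\om$.

For the converse, write $E=\CC/L$ and $E'=\CC/Q$, lift $h,k,h'$ to
$a,b,c\in\CC$, and define $\Lam$ by \eqref{lattice}. Since $2u\in L$, both $R$
and $S$ fix $(u,-u,0)$ modulo $L\times L\times Q$, so they preserve $\Lam$.
Here $P=L+\ZZ u$ and $D=L$. Thus (i)--(iii) hold, because $h'$ has order $4$,
$2h=0$, $h\notin\{0,h+k\}$ and $h+k\neq0$. Lemma \ref{free} now applies.

For the normal form, recall that $\SL_2(\ZZ)\to\SL_2(\ZZ/N)$ is onto. For $N=2$
this gives a positively oriented basis $(e_1,e_2)$ of $L$ congruent to
$(2a,2b)$ modulo $2L$. For $N=4$ it gives a positively oriented basis
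$(e_1',e_2')$ of $Q$ with $e_1'\equiv4c$ modulo $4Q$. Dividing $z_1,z_2$ by
$e_1$ and $z_3$ by $e_1'$, we obtain the normal form, with $\tau=e_2/e_1$ and
$\tau'=e_2'/e_1'$.

\medskip

We turn to the Teichm\"uller space. The normal form makes sense for all
$\tau,\tau'\in\CC\setminus\RR$. Let $\Ga_{\tau,\tau'}$ be the group of all
lifts of elements of $G$, and put $X_{\tau,\tau'}:=\CC^3/\Ga_{\tau,\tau'}$ and
$\Ga:=\Ga_{i,i}$. A \emph{marking} of a hyperelliptic threefold $X$ is an
isomorphism $\Ga\to\pi_1(X)$, taken up to inner automorphisms. Let
$f_{\tau,\tau'}$ be the real linear automorphism of $\CC^3$ given by
$x+iy\mapsto x+\tau y$ in the first two coordinates and by
$x+iy\mapsto x+\tau'y$ in the third. It conjugates $\Ga$ to $\Ga_{\tau,\tau'}$,
and so it marks $X_{\tau,\tau'}$.

\begin{prop}\label{teich}
Every marked hyperelliptic threefold with group $D_4$ is isomorphic to
$X_{\tau,\tau'}$ for exactly one $(\tau,\tau')\in(\CC\setminus\RR)^2$. Changing
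the sign of $\tau$ or of $\tau'$ changes only the marking.
\end{prop}

\begin{proof}
By Bieberbach's second theorem \cite[Chapter I]{Charlap}, every isomorphism
between crystallographic groups is conjugation by a real affine map. So a
marking is induced by a real affine map $f$ of $\CC^3$. Pulling back by $f$ the
standard complex structure, we get a linear complex structure $J$ which commutes
with $R$ and $S$.

Two marked threefolds, given by $f$ and $f'$, are isomorphic if and only if
$J=J'$. Indeed, if $J=J'$, then $f'f^{-1}$ is holomorphic and induces an
isomorphism. Conversely, an isomorphism has a lift to $\CC^3$ which intertwines
the two actions of $\Ga$. This lift is complex affine, since it descends to the
covering tori. It agrees with $f'f^{-1}$ on the lattice of translations, hence
has the same linear part, and so $J=J'$.

Now $J$ preserves the real planes
$$\ker(S-I)=\CC\times0\times0,\qquad \ker(R-I)=0\times0\times\CC.$$
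It is determined by its restrictions to them, as $R$ maps the first one onto
$0\times\CC\times0$. Each complex structure on the real plane $\CC$ is the
pull-back of the standard one by $x+iy\mapsto x+\tau y$ for a unique
$\tau\notin\RR$. Hence $J$ comes from exactly one $f_{\tau,\tau'}$.

Finally $\Ga_{\pm\tau,\pm\tau'}=\Ga_{\tau,\tau'}$, since the signs affect
neither $E,E'$ nor $h,k,h'$.
\end{proof}

The periods $\tau,\tau'$ are holomorphic coordinates on the space of the
structures $J$. Requiring the markings to respect the orientations of the two
real planes above means that $\tau,\tau'\in\HHH$. The Teichm\"uller space is
therefore $\HHH^2$, and Theorem \ref{main} is proved. \qed

\end{document}
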